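# A short proof of the asymptotic expansions for the Forward Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Forward Search fits a regression to subsets of increasing size and monitors a sequence of forward residuals. Johansen and Nielsen (*Bernoulli* **22** (2016) 1131–1183) showed that these residuals have the same uniform Bahadur representation as the ordered absolute errors. We give a short proof of that theorem, with the same rate and range, under weaker assumptions. The proof applies one elementary exponential martingale bound on one grid, and needs neither chaining nor a tightness argument. The same bound gives their expansions for the variance estimator, the deletion residuals and the regression estimators.

## 1. Introduction

### 1.1. The Forward Search algorithm

The Forward Search of Hadi and Simonoff [8] and Atkinson and Riani [1] is a method for detecting outliers in regression. Each step ranks the observations by their current absolute residuals, keeps one more of them than before, and refits by least squares. The largest absolute residual kept is the forward residual. To judge whether it is unusually large, one needs its distribution when there are no outliers. The difficulty is that the number of steps is of order $n$, and every subset depends on all earlier fits.

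### 1.2. Purpose of paper and results

Johansen and Nielsen [14], henceforth JN, solved this problem for regressors that may be stationary or have deterministic or stochastic trends. Their main result, Theorem 3.1, is a uniform expansion of the forward residuals. Its proof uses an iterated martingale inequality, a specially constructed metric, chaining, a dyadic tightness argument and the Bahadur–Kiefer theorem. Three observations make these tools unnecessary.

First, the theorem has a small power of $n$ to spare, so logarithmic factors are harmless. We can therefore work on a grid so fine that only $O_P(\log n)$ observations enter or leave the selected set within any cell. An exponential bound at the grid points then holds everywhere.

Second, the bound compares the residuals at one cut-off with the errors at another. A single application removes the estimation error and also gives the Bahadur representation on the probability scale.

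Third, the iteration only has to stay in a slowly growing ball. A one-step expansion with a remainder as large as $O_P(\log n)$ is enough for this.

The resulting assumptions are weaker than those of JN. The regressors need no moments, the moment condition on the errors does not depend on the number of regressors, and there is no condition on Mills' ratio.

### 1.3. History and background

JN build on the weighted empirical processes of Koul and Ossiander [15]. Berenguer-Rico, Johansen and Nielsen [3] repaired a gap in JN's chaining argument, and extended and improved the empirical process theory in [4]. Jiao and Nielsen [11] treat iterated Huber-skip estimators with varying cut-offs. Jiao [10] treats instrumental variables, again by chaining and a dyadic argument.

Several ideas below come from JN: working uniformly in the estimation error, cancelling its first order effect by symmetry, and comparing ordered residuals with ordered errors pathwise. The one-step recursion and its use as a contraction go back to Johansen and Nielsen [12, 13]. No result from those papers is assumed here.

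The other ingredients are classical. The exponential supermartingale is of the kind used by Freedman [7]. Exponential bounds on grids of polynomial size appear in Bahadur [2] and, for residuals, in Lee and Wei [16]. Lemma B.1 uses the density ratio argument of Csörgő and Révész [6]. Inequality (C.3) is the concentration step of Rousseeuw and Van Driessen [17].

The paper is arranged as follows. Section 2 describes the model and the algorithm, Section 3 states the results, and Section 4 states the martingale bound. Appendices A and B contain the whole proof of the main theorem. Appendix C proves the companion results.

## 2. Model and Forward Search algorithm

### 2.1. Model

Consider
$$y_i=x_i'\beta+\varepsilon_i,\qquad i=1,\dots,n,$$
with i.i.d. errors of variance $\sigma^2$. Let $\varepsilon_i/\sigma$ have symmetric density $f$ and distribution function $F$. Then $|\varepsilon_i|/\sigma$ has distribution function $G=2F-1$ and density $g=2f$ on $[0,\infty)$. Write
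$$c_\psi=G^{-1}(\psi),\qquad \tau_\psi=\int_0^{c_\psi}t^2g(t)\,dt .$$
Here $c_1\le\infty$ is the upper end of the support, and $c_1f(c_1)$ is read as zero. A dot denotes a derivative.

### 2.2. Forward Search algorithm

**Algorithm 2.1.** Choose an integer $m_0$ and an estimator $\hat\beta^{(m_0)}$. For $m=m_0,\dots,n-1$:

1. Order the absolute residuals $|y_i-x_i'\hat\beta^{(m)}|$, breaking ties arbitrarily.
2. Let $\hat z^{(m)}$ be the $(m+1)$st smallest, and let $S^{(m+1)}$ index the $m+1$ smallest.
3. Let $\hat\beta^{(m+1)}$ be the least squares estimator on $S^{(m+1)}$.

Let $S^{(m_0)}$ index the $m_0$ smallest initial absolute residuals. The bias corrected variance estimator and the deletion residual are
$$(\hat\sigma^{(m)}_{\rm corr})^2=\frac1{n\tau_{m/n}}\sum_{i\in S^{(m)}}(y_i-x_i'\hat\beta^{(m)})^2,\qquad 
\hat d^{(m)}=\min_{i\notin S^{(m)}}|y_i-x_i'\hat\beta^{(m)}|.$$
A subscript $\psi$, as in $\hat z_\psi$, refers to step $m=\lfloor n\psi\rfloor$.

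Fix $0<\psi_0<1$. As in JN, the search starts from a positive fraction of the sample: we take $m_0\le n\psi_0$ with $\liminf m_0/n>0$. This includes their choice $m_0=\lfloor n\psi_0\rfloor$.

## 3. The main results

### 3.1. Assumptions

**Assumption 3.1.** There is a filtration $\mathcal F_i$ for which $\varepsilon_{i-1}$ and $x_i$ are $\mathcal F_{i-1}$-measurable, while $\varepsilon_i$ is independent of $\mathcal F_{i-1}$. For some $0\le\kappa<\eta\le1/4$ the following hold.

(i) The density $f$ is symmetric and continuously differentiable on $\mathbb R$, and

- (a) $E|\varepsilon_i|^q<\infty$ for some $q>2/(\eta-\kappa)$, and $(1+c^2)|\dot f(c)|$ is bounded;
- (b) $\gamma=\sup_{0<c<c_1}F(c)\{1-F(c)\}|\dot f(c)|/f(c)^2<\infty$;
- (c) $\dot f(c)\le0$ and $f(c)<f(0)$ for $c>0$.

(ii) For a non-random invertible matrix $N$, depending on $n$, the vectors $x_{in}=N'x_i$ satisfy

- (a) $\Sigma_n=\sum_{i=1}^nx_{in}x_{in}'$ and $\Sigma_n^{-1}$ are $O_P(1)$;
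- (b) $\max_{i\le n}|x_{in}|=O_P(n^{\kappa-1/2})$.

(iii) $N^{-1}(\hat\beta^{(m_0)}-\beta)=O_P(n^{1/4-\eta})$.

**Remark 3.1.** Assumption 3.1 of JN implies this assumption, with the same $\kappa$ and $\eta$. Their tail monotonicity gives $f(c)=O(c^{-p})$ and $\dot f(c)=O(c^{1-p})$ for some $p>1+2/(\eta-\kappa)\ge9$, and hence (i)(a). Their unimodality condition includes $\lim_{c\to0}\ddot f(c)<0$, which gives (i)(c). Convergence of $\Sigma_n$ in distribution to an almost surely positive definite limit gives (ii)(a). The remaining conditions are the same.

JN also assume $n^{-1}E\sum_i|n^{1/2}x_{in}|^{q_0}=O(1)$ for some $q_0\ge9$. By Markov's inequality, $\kappa$ can then be replaced by $\min(\kappa,1/9)$. The condition $\kappa<1/8$ in Theorem 3.4 below is therefore no restriction in their setting.

### 3.2. The results

The expansions involve the processes
$$\mathbb G_n(c)=n^{-1/2}\sum_{i=1}^n\{1_{(|\varepsilon_i|\le\sigma c)}-G(c)\},\qquad
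\mathbb K_n(c)=\sum_{i=1}^nx_{in}\varepsilon_i1_{(|\varepsilon_i|\le\sigma c)},$$
$$\mathbb L_n(c_\psi)=\tau_\psi^{-1}n^{-1/2}\sum_{i=1}^n\big[(\varepsilon_i^2/\sigma^2-c_\psi^2)1_{(|\varepsilon_i|\le\sigma c_\psi)}-(\tau_\psi-c_\psi^2\psi)\big].$$
Theorems 3.1–3.5 have the same numbers and conclusions as in JN. The first is the main theorem.

**Theorem 3.1.** *Under Assumption 3.1, for every $\omega<\eta-\kappa$,*
$$\sup_{\psi_0\le\psi\le n/(n+1)}\big|2f(c_\psi)n^{1/2}(\hat z_\psi/\sigma-c_\psi)+\mathbb G_n(c_\psi)\big|=o_P(n^{-\omega}).\tag{3.1}$$
*If $\hat c_\psi$ is the order statistic of the $|\varepsilon_i|/\sigma$ of rank $\lfloor n\psi\rfloor$ or $\lfloor n\psi\rfloor+1$, then also*
$$\sup_{\psi_0\le\psi\le n/(n+1)}\big|f(c_\psi)n^{1/2}(\hat z_\psi/\sigma-\hat c_\psi)\big|=o_P(n^{-\omega}).\tag{3.2}$$

The next two results account for the estimation of the scale.

**Theorem 3.2.** *Under Assumption 3.1,*
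$$\sup_{\psi_0\le\psi\le n/(n+1)}\big|n^{1/2}(\hat\sigma^2_{\psi,\rm corr}/\sigma^2-1)-\mathbb L_n(c_\psi)\big|=o_P(1).$$

**Theorem 3.3.** *Under Assumption 3.1,*
$$\sup_{\psi_0\le\psi\le n/(n+1)}\big|2f(c_\psi)n^{1/2}(\hat z_\psi/\hat\sigma_{\psi,\rm corr}-c_\psi)+\mathbb G_n(c_\psi)+c_\psi f(c_\psi)\mathbb L_n(c_\psi)\big|=o_P(1).$$

The deletion residuals and the regression estimators need a burn-in period. Fix $\psi_1\in(\psi_0,1)$.

**Theorem 3.4.** *One always has $\hat d^{(m)}\le\hat z^{(m)}$. Under Assumption 3.1 with $\kappa<1/8$,*
$$\sup_{\psi_1\le\psi\le n/(n+1)}f(c_\psi)n^{1/2}(\hat z_\psi-\hat d_\psi)=o_P(1).$$

**Theorem 3.5.** *Under Assumption 3.1,*
$$\sup_{\psi_1\le\psi\le1}\Big|N^{-1}(\hat\beta_\psi-\beta)-\frac{\Sigma_n^{-1}\mathbb K_n(c_\psi)}{\psi-2c_\psi f(c_\psi)}\Big|=o_P(1).$$

The leading terms no longer involve the algorithm. The last result gives the Gaussian limits needed for the forward plots.

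**Theorem 3.6.** *Let Assumption 3.1 hold.*

*(a) The process $\{\mathbb G_n(c_\psi),\mathbb L_n(c_\psi)\}$ converges weakly on $D[\psi_0,1]$ to a centred Gaussian process.*

*(b) Suppose $\Sigma_n$ has a non-random probability limit $\Sigma$ and $nE\sum_i|x_{in}|^4=O(1)$, as for stationary ergodic regressors with fourth moments. Then $\mathbb K_n(c_\psi)$ converges weakly on $D[0,1]$ to a centred Gaussian process with covariance $\sigma^2\tau_{\min(\psi,\psi')}\Sigma$.*

## 4. A uniform exponential martingale bound

Dividing the $y_i$ by $\sigma$, we take $\sigma=1$ from now on. Put $r_i(b)=|\varepsilon_i-x_{in}'b|$ and $U_i=G(|\varepsilon_i|)$, so that $U_i$ is uniform on $[0,1]$. For $\theta=(b,c,\psi)$ in
$$\Theta=\{|b|\le n,\ 0\le c\le n,\ 0\le\psi\le1\},$$
define
$$J_i(\theta)=1_{\{r_i(b)\le c\}}-1_{(U_i\le\psi)}.$$
Let $h_i=w_i\chi(\varepsilon_i)$, where the scalar weight $w_i$ is $\mathcal F_{i-1}$-measurable and $\chi$ is a Borel function. Both may depend on $n$. Let $E_{i-1}$ denote integration over $\varepsilon_i$ with $\theta$, $w_i$ and $x_{in}$ held fixed, and set
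$$M(\theta)=\sum_{i=1}^n\{h_iJ_i(\theta)-E_{i-1}h_iJ_i(\theta)\},\qquad V(\theta)=\sum_{i=1}^nE_{i-1}h_i^2|J_i(\theta)|.$$

A term is *uniformly* $O_P(a)$ if it is bounded by $a$ times one $O_P(1)$ variable that does not depend on the indices. Such bounds remain valid at data-dependent indices. The letter $C$ denotes a constant that may change between occurrences.

**Theorem 4.1.** *Let the filtration be as in Assumption 3.1. Suppose $f$ is bounded, $|x_{in}|\le1$, and $|w_i|\sup|\chi|\le s$ for a non-random $s=s_n>0$. Then, uniformly on $\Theta$:*

*(a) $|M(\theta)|\le V(\theta)/s+O_P(s\log n)$;*

*(b) the number of $i$ with $r_i(b)=c$ is $O_P(\log n)$.*

Any upper bound $s$ is allowed, so it can be chosen to balance the two terms in (a). Taking $\psi=0$ removes the second indicator in $J_i$.

## 5. Conclusion

The expansions for the Forward Search follow from Theorem 4.1, Taylor's formula and elementary properties of uniform order statistics. The number of regressors enters the martingale bound only through the constant multiplying $\log n$, which is why it disappears from the moment conditions. As in JN, samples with outliers and initial subsets of size $o(n)$ are not covered.

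## Appendix A: Proof of the martingale bound

**Proof of Theorem 4.1.** Dividing $h_i$ by $s$, we may take $s=1$.

1. *The grid.* Choose a subset of $\Theta$ with $O(n^a)$ points, where $a$ depends only on $\dim x$, so that each $\theta\in\Theta$ is within $1/n$ of a grid point $\theta^*$. If $E\exp Y(\theta^*)\le C$ at all grid points, then Boole's and Markov's inequalities give
$$P\{\max_{\theta^*}Y(\theta^*)>(a+1)\log n\}=O(1/n).\tag{A.1}$$

2. *At the grid points.* Let $X_i=\pm h_iJ_i(\theta^*)$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$E_{i-1}e^{X_i}\le\exp(E_{i-1}X_i+E_{i-1}X_i^2).$$
Successive conditioning gives $E\exp\{\pm M(\theta^*)-V(\theta^*)\}\le1$. By (A.1), claim (a) holds on the grid.

3. *Between the grid points.* Let $I_i(\theta^*)$ indicate the event that $|r_i(b^*)-c^*|\le2/n$ or $|U_i-\psi^*|\le1/n$. As $f$ is bounded, $E_{i-1}I_i\le C/n$. Hence $E\exp\sum_iI_i\le(1+2C/n)^n\le e^{2C}$, and (A.1) shows that $\max_{\theta^*}\sum_iI_i(\theta^*)=O_P(\log n)$.

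   Let $|\theta-\theta^*|\le1/n$. If $I_i(\theta^*)=0$, then $J_i(\theta)=J_i(\theta^*)$ and $r_i(b)\ne c$. This proves (b). It also gives
$$|M(\theta)-M(\theta^*)|\le2\sum_iI_i(\theta^*)+2C,\qquad|V(\theta)-V(\theta^*)|\le C,$$
which extends (a) to $\Theta$. ∎

## Appendix B: Proof of the main theorem

### B.1. Preliminaries

Two textbook facts about the order statistics $U_{(j)}$ of an i.i.d. uniform sample are used; see Shorack and Wellner [18]. The first is Kolmogorov's bound $\sup_c|\mathbb G_n(c)|=O_P(1)$, which implies $\max_j|U_{(j)}-j/n|=O_P(n^{-1/2})$. The second is that $(1-U_{(n+1-k)})_{k\le n}$ has the law of $(\Gamma_k/\Gamma_{n+1})_{k\le n}$, where the $\Gamma_k$ are partial sums of i.i.d. standard exponential variables.

*Orders of magnitude.* Fix $\omega<\eta-\kappa$. Increase $\kappa$ and decrease $\eta$ slightly, so that $\nu=\eta-\kappa$ still exceeds $\omega$ and $2/q$. For Theorem 3.4, also keep $\kappa<1/8$. Now $0<\nu<\eta<1/4$. Put
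$$R=n^{1/4-\eta},\qquad\mu=n^{\kappa-1/2},\qquad\delta=\mu R=n^{-1/4-\nu},\qquad T=n^{1/q}.$$
Then $\log n=o(R)$, $\delta R\le n^{-\eta}$, $T^2=o(n^\nu)$ and $\mu T=o(n^{-1/8})$.

Write $\hat b^{(m)}=N^{-1}(\hat\beta^{(m)}-\beta)$. With probability tending to one,
$$|\hat b^{(m_0)}|\le R,\qquad\max_i|x_{in}|\le\mu,\qquad\max_i|\varepsilon_i|\le T-1 .\tag{B.1}$$
Replace $x_{in}$ by zero when $|x_{in}|>\mu$. This preserves $\mathcal F_{i-1}$-measurability and changes nothing on the event (B.1), where all pathwise arguments are made. From now on $|b|\le R$, so that $|x_{in}'b|\le\delta$.

*Ordered residuals.* Let $z_j(b)$ be the $j$th smallest $r_i(b)$, and let $\xi_{(j)}=z_j(0)$. Thus $\hat z^{(m)}=z_{m+1}(\hat b^{(m)})$ and $U_{(j)}=G(\xi_{(j)})$. Moving each entry of a list by at most $\delta$ moves each order statistic by at most $\delta$. Hence, uniformly in $j$ and $b$,
$$|z_j(b)-\xi_{(j)}|\le\delta,\qquad z_j(b)\le T,\qquad G\{z_j(b)\}=j/n+O_P(\delta).\tag{B.2}$$

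*The density.* Since $g$ is non-increasing, $c^3g(c)\le3E\varepsilon_i^2$. Together with Assumption 3.1(i)(a), this shows that $g(c)$ and $cg(c)$ are bounded and have bounded derivatives. By symmetry and Taylor's formula, uniformly in $c\ge0$,
$$\begin{aligned}P(|\varepsilon_i-u|\le c)&=F(c+u)+F(c-u)-1=G(c)+O(u^2),\\
E\varepsilon_i1_{(|\varepsilon_i-u|\le c)}&=\int_{c-u}^{c+u}tf(t)\,dt=cg(c)u+O(u^2).\end{aligned}\tag{B.3}$$
If $\phi(c)$ is $g(c)$ or $cg(c)$, then $\phi\ge0$ and $|2\phi\dot\phi|\le Cg$. Therefore
$$\{\phi(c)-\phi(\tilde c)\}^2\le|\phi(c)^2-\phi(\tilde c)^2|\le C|G(c)-G(\tilde c)|.\tag{B.4}$$

### B.2. The order statistics

In this subsection all bounds are uniform over $|b|\le R$, $\psi_0\le\psi\le n/(n+1)$ and integers $j$ with $|j-n\psi|\le1$. The first lemma concerns only the errors.

**Lemma B.1.** *Under Assumption 3.1(i):*

*(a) $U_{(j)}-\psi=O_P\{(1-\psi)^{1/2}n^{-1/2}\log n\}$;*

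*(b) $g(c_\psi)(\xi_{(j)}-c_\psi)=U_{(j)}-\psi+O_P(n^{-1}\log^2n)$.*

**Proof.** (a) Put $k=n+1-j$. Since $0\le k-n(1-\psi)\le2$ and $n(1-\psi)\ge1/2$, we have $k/5\le n(1-\psi)\le k$. By the strong law and the law of the iterated logarithm, the sequences
$$\Gamma_k/k,\qquad k/\Gamma_k,\qquad|\Gamma_k-k|/\{k^{1/2}\log(k+1)\}$$
are almost surely bounded. Hence $\Gamma_k/\Gamma_{n+1}-k/n=O_P(k^{1/2}n^{-1}\log n)$, which gives (a). It also follows that $(1-U_{(j)})/(1-\psi)$ and its reciprocal are $O_P(1)$.

(b) Assumption 3.1(i)(b) gives
$$\Big|\frac{d}{dv}\log g(c_v)\Big|=\frac{|\dot g(c_v)|}{g(c_v)^2}\le\frac{2\gamma}{1-v}.$$
For $v$ between $\psi$ and $U_{(j)}$, it follows that
$$\Big|\log\frac{g(c_\psi)}{g(c_v)}\Big|\le O_P(1)\frac{|U_{(j)}-\psi|}{1-\psi}.$$
The right side is $O_P(1)$ and $|e^x-1|\le|x|e^{|x|}$, so a bound of the same form holds for $|g(c_\psi)/g(c_v)-1|$. Since $dc_v/dv=1/g(c_v)$,
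$$|g(c_\psi)(\xi_{(j)}-c_\psi)-(U_{(j)}-\psi)|=\Big|\int_\psi^{U_{(j)}}\Big\{\frac{g(c_\psi)}{g(c_v)}-1\Big\}dv\Big|\le O_P(1)\frac{(U_{(j)}-\psi)^2}{1-\psi}.$$
Now use (a). ∎

**Lemma B.2.** *Under Assumption 3.1, with $z=z_j(b)$:*

*(a) $n^{1/2}\{G(z)-\psi\}+\mathbb G_n(c_\psi)=O_P(n^{-\nu})$;*

*(b) $n^{1/2}g(c_\psi)(z-c_\psi)+\mathbb G_n(c_\psi)=O_P(n^{-\nu})$.*

**Proof.** (a) Let $\widehat G_n(b,c)=n^{-1}\sum_i1_{\{r_i(b)\le c\}}$. Apply Theorem 4.1 with $h_i=n^{-1/2}$ and $s=n^{-1/4}$. The first line of (B.3) gives
$$M=n^{1/2}\{\widehat G_n(b,c)-G(c)\}-\mathbb G_n(c_\psi)+O(n^{1/2}\delta^2).$$
Also $V\le|G(c)-\psi|+C\delta$, because $J_i\ne0$ requires $|\varepsilon_i|$ to lie between $c$ and $c_\psi$ or within $\delta$ of $c$. As $n^{1/4}\delta=n^{-\nu}$ and $\nu<1/4$,
$$\big|n^{1/2}\{\widehat G_n(b,c)-G(c)\}-\mathbb G_n(c_\psi)\big|\le n^{1/4}|G(c)-\psi|+O_P(n^{-\nu}).\tag{B.5}$$
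This bound is uniform over all $0\le c\le n$ and $0\le\psi\le1$.

Insert $c=z$. The right side is $O_P(n^{-\nu})$ by (B.2). On the left, $\widehat G_n(b,z)=\psi+O_P(n^{-1}\log n)$ by Theorem 4.1(b). This proves (a).

(b) By (B.4) and Kolmogorov's bound, $g(\xi_{(j)})=g(c_\psi)+O_P(n^{-1/4})$. Expanding $G$ at $\xi_{(j)}$ and using $|z-\xi_{(j)}|\le\delta\le n^{-1/4}$ gives
$$G(z)-U_{(j)}=g(c_\psi)(z-\xi_{(j)})+O_P(n^{-1/4}\delta).$$
Combining this with Lemma B.1(b) yields $G(z)-\psi=g(c_\psi)(z-c_\psi)+O_P(n^{-1/2-\nu})$. Insert this in (a). ∎

### B.3. The iteration

**Lemma B.3.** *Under Assumption 3.1, $P(\max_{m_0\le m\le n}|\hat b^{(m)}|\le R)\to1$.*

**Proof.** Let $|b|\le R$, $m_0<j\le n$ and $z=z_j(b)$. Step $j$ sends $b$ to $A^{-1}B$, where
$$A=\sum_{i\in S}x_{in}x_{in}',\qquad B=\sum_{i\in S}x_{in}\varepsilon_i,$$
and $\{i:r_i(b)<z\}\subset S\subset\{i:r_i(b)\le z\}$. All bounds below are uniform in $b$, $j$ and $S$. By Theorem 4.1(b), replacing $S$ by the larger set changes $A$ by $O_P(\mu^2\log n)$ and $B$ by $O_P(\mu T\log n)$. These terms are absorbed in the remainders.

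1. *The matrix $A$.* Apply Theorem 4.1 at $\theta=(b,z,0)$, with $h_i$ an entry of $x_{in}x_{in}'$ and $s=\mu$. Here $V\le\mu^2\operatorname{tr}\Sigma_n$, so (B.3) gives
$$A=G(z)\Sigma_n+O_P(\delta^2+\mu\log n)=G(z)\Sigma_n+O_P(\delta).\tag{B.6}$$

2. *The vector $B$.* Use the same $\theta$, with $h_i$ an entry of $x_{in}\varepsilon_i1_{(|\varepsilon_i|\le2T)}$ and $s=1$. The truncation has no effect when $r_i(b)\le z\le T$. Here $V\le\operatorname{tr}\Sigma_n$, and $\sum_i|x_{in}|(x_{in}'b)^2\le\delta R\operatorname{tr}\Sigma_n$. Thus (B.3) gives
$$B=zg(z)\Sigma_nb+O_P(\delta R+\log n)=O_P(R).\tag{B.7}$$

3. *The contraction coefficient.* Choose $c_*>0$ with $G(c_*)<\liminf m_0/n$. By (B.2), with probability tending to one, $z\ge c_*$ for all $b$ and $j$. By Assumption 3.1(i)(c), the function
$$G(c)-cg(c)=\int_0^c\{g(t)-g(c)\}\,dt$$
is non-decreasing, and its value $1-\rho_*$ at $c_*$ is positive. Since $G\le1$,
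$$0\le\rho(c):=cg(c)/G(c)\le\rho_*<1\qquad\text{for }c\ge c_*.\tag{B.8}$$

4. *Invariance of the ball.* By (B.6), $A$ is invertible with probability tending to one, and $A^{-1}=\{G(z)\Sigma_n\}^{-1}+O_P(\delta)$. As $\delta R\le1$, we obtain
$$A^{-1}B=\rho(z)b+O_P(\log n).$$
With probability tending to one, the remainder is at most $(1-\rho_*)R$ for all $b$, $j$ and $S$. On that event every step maps the ball $|b|\le R$ into itself. By (B.1), the search starts in the ball. ∎

**Proof of Theorem 3.1.** By Lemma B.3 we may take $b=\hat b^{(m)}$ and $j=m+1$ in Lemma B.2(b), where $m=\lfloor n\psi\rfloor$. Since $g=2f$ and $\nu>\omega$, this gives (3.1). Subtracting Lemma B.2(b) at $b=0$, with $j=m$ or $j=m+1$, gives (3.2). ∎

## Appendix C: Proofs of Theorems 3.2–3.6

The notation and reductions of Section B.1 remain in force.

**Proof of Theorem 3.2.** Let $m=\lfloor n\psi\rfloor$ and $z=z_m(b)$, and define
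$$Q_m(b)=\frac1n\sum_{j=1}^mz_j(b)^2=\int_0^z2t\{m/n-\widehat G_n(b,t)\}\,dt.$$
We split the integral at $c_\psi$. Since $1-G(T)=o(1/n)$ and $1-\psi\ge1/(n+1)$, for large $n$ we have $c_\psi<T$ and
$$Tg(c_\psi)\ge G(T)-\psi\ge(1-\psi)/2.\tag{C.1}$$

1. *The integral up to $c_\psi$.* Fubini's theorem gives
$$\tau_\psi=\int_0^{c_\psi}2t\{\psi-G(t)\}\,dt,\qquad\tau_\psi\mathbb L_n(c_\psi)=-\int_0^{c_\psi}2t\,\mathbb G_n(t)\,dt.\tag{C.2}$$
For $t\le c_\psi$, (B.5) at the pair $\{t,G(t)\}$ shows that $n^{1/2}\{\widehat G_n(b,t)-G(t)\}=\mathbb G_n(t)+O_P(n^{-\nu})$. This part of $Q_m(b)$ therefore equals
$$\tau_\psi\{1+n^{-1/2}\mathbb L_n(c_\psi)\}+O_P(T^2n^{-1/2-\nu}).$$

2. *The integral from $c_\psi$ to $z$.* Put $D=n^{1/2}|\widehat G_n(b,c_\psi)-m/n|$. The function $\widehat G_n(b,\cdot)$ is monotone and crosses $m/n$ at $z$, so this part is at most $2Tn^{-1/2}|z-c_\psi|D$ in absolute value. By (B.5), Lemma B.2(a) at $b=0$ and Lemma B.1(a),
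$$D=O_P\{n^{-\nu}+(1-\psi)^{1/2}\log n\}.$$
We have $|z-c_\psi|\le T$. By (B.2), Lemma B.1 and (C.1), we also have
$$|z-c_\psi|=O_P\{\delta+T(1-\psi)^{-1/2}n^{-1/2}\log^2n\}.$$
Use the first bound for the first term of $D$ and the second bound for the second. This gives
$$T|z-c_\psi|D=O_P(T^2n^{-\nu}+T\delta\log n+T^2n^{-1/2}\log^3n)=o_P(1).$$

3. *The variance estimator.* Items 1 and 2 show that $Q_m(b)=\tau_\psi\{1+n^{-1/2}\mathbb L_n(c_\psi)\}+o_P(n^{-1/2})$, uniformly in $b$ and $\psi$. The definitions of $Q_m$ and of least squares give, for $m>m_0$,
$$Q_m(\hat b^{(m)})\le\tau_{m/n}(\hat\sigma^{(m)}_{\rm corr})^2\le Q_m(\hat b^{(m-1)}).\tag{C.3}$$
For $m=m_0$ the first relation is an equality. By Lemma B.3, the middle term has the same expansion as $Q_m(b)$. Finally, $\tau_\psi\ge\tau_{\psi_0}>0$ and $\tau_\psi/\tau_{m/n}=1+O(T^2/n)$, while $\mathbb L_n(c_\psi)=O_P(T^2)$ by (C.2). The result follows. ∎

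**Proof of Theorem 3.3.** Since $\mathbb L_n(c_\psi)=O_P(T^2)=o_P(n^{1/4})$, Theorems 3.2 and 3.1 give, uniformly,
$$\hat\sigma_{\psi,\rm corr}^{-1}=1-\tfrac12n^{-1/2}\mathbb L_n(c_\psi)+o_P(n^{-1/2}),$$
$$n^{1/2}g(c_\psi)\hat z_\psi=n^{1/2}c_\psi g(c_\psi)-\mathbb G_n(c_\psi)+o_P(1).$$
Multiply the two, using that $cg(c)$ is bounded and $\mathbb G_n=O_P(1)$. ∎

**Proof of Theorem 3.5.** We fix $\psi\in[\psi_1,1]$ and show that the steps near $n\psi$ obey a recursion with constant coefficients. Put
$$e_n=n^{-\eta}+n^{-1/8}\log n,\qquad b_\psi^*=\{\psi-c_\psi g(c_\psi)\}^{-1}\Sigma_n^{-1}\mathbb K_n(c_\psi).$$
Let $z$, $A$ and $B$ be as in Lemma B.3, with $|j-n\psi|\le n^{1/2}$. All bounds are uniform in $\psi$, $j$ and $b$.

1. *One step.* We have $U_{(j)}=\psi+O_P(n^{-1/2})$. By (B.2), (B.4) and (B.6),
$$A=\psi\Sigma_n+O_P(\delta),\qquad zg(z)=c_\psi g(c_\psi)+O_P(n^{-1/4}).$$
Apply Theorem 4.1 with the $h_i$ used for (B.7), but now at $\theta=(b,z,\psi)$ and with $s=n^{-1/8}$. This is allowed because $\mu T=o(n^{-1/8})$. By symmetry, the second indicator in $J_i$ contributes nothing to the conditional mean.

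   In the integrals defining $V$, only absolute errors within $2\delta$ of $\xi_{(j)}$, or between $\xi_{(j)}$ and $c_\psi$, contribute. Boundedness of $t^2g(t)$ and the Cauchy–Schwarz inequality give
$$V\le C(\delta+|U_{(j)}-\psi|^{1/2})\operatorname{tr}\Sigma_n=O_P(n^{-1/4}).$$
Hence $B=\mathbb K_n(c_\psi)+zg(z)\Sigma_nb+O_P(e_n)$. Since $B=O_P(R)$ and $\delta R\le n^{-1/4}R=n^{-\eta}$,
$$A^{-1}B-b^*_\psi=\rho(c_\psi)(b-b^*_\psi)+O_P(e_n).$$

2. *Iteration.* Let $m=\lfloor n\psi\rfloor$ and $\ell=\lfloor n^{1/2}\rfloor$, so that $m-\ell\ge m_0$ for large $n$. Iterate over $j=m-\ell+1,\dots,m$. By Lemma B.3 all iterates lie in the ball, and item 1 at $b=0$ shows that $b_\psi^*=O_P(R)$. As $c_\psi\ge c_*$, (B.8) gives
$$|\hat b^{(m)}-b^*_\psi|+|\hat b^{(m-1)}-b^*_\psi|=O_P(\rho_*^{\ell-1}R+e_n)=O_P(e_n).\tag{C.4}$$
Since $e_n\to0$, the theorem follows. ∎

**Proof of Theorem 3.4.** At least one of the $m+1$ smallest residuals at $\hat b^{(m)}$ has its index outside $S^{(m)}$, so $\hat d^{(m)}\le\hat z^{(m)}$. For $m>m_0$, each $i\notin S^{(m)}$ has $r_i(\hat b^{(m-1)})\ge z_m(\hat b^{(m-1)})$. Therefore
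$$\hat z^{(m)}-\hat d^{(m)}\le z_{m+1}(\hat b^{(m)})-z_m(\hat b^{(m-1)})+\mu|\hat b^{(m)}-\hat b^{(m-1)}|.$$
Multiply by $n^{1/2}g(c_\psi)$. The difference of order statistics contributes $O_P(n^{-\nu})$ by Lemmas B.2(b) and B.3. By (C.4), the last term contributes $O_P(n^\kappa e_n)=O_P(n^{-\nu}+n^{\kappa-1/8}\log n)=o_P(1)$. ∎

**Proof of Theorem 3.6.** (a) By Donsker's theorem, $\mathbb G_n(c_\psi)$ converges to a Brownian bridge. The integral for $\mathbb L_n$ in (C.2), restricted to $t\le a$, is a continuous linear map of $\mathbb G_n$. The supremum of the remaining part has mean at most $\int_a^\infty2t\{1-G(t)\}^{1/2}dt$, for every $n$ and for the bridge. This vanishes as $a\to\infty$, which proves (a).

(b) The summands of $\mathbb K_n$ are martingale differences. Their conditional covariances add up to $\tau_{\min(\psi,\psi')}\Sigma_n$, which has a constant probability limit, and their fourth moments add up to $O(1/n)$. These two properties give convergence of the finite-dimensional distributions by the martingale central limit theorem [9, Corollary 3.1].

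For tightness, let $L=\lceil n^{1/2}\rceil$ and define $v_0,\dots,v_L$ by $\tau_{v_k}=k/L$. Rosenthal's inequality for martingale differences [9, Theorem 2.12] states that
$$E\Big|\sum_iY_i\Big|^4\le CE\Big(\sum_iE_{i-1}|Y_i|^2\Big)^2+C\sum_iE|Y_i|^4.$$
As $E(\operatorname{tr}\Sigma_n)^2\le nE\sum_i|x_{in}|^4=O(1)$, it gives
$$E|\mathbb K_n(c_{v_l})-\mathbb K_n(c_{v_k})|^4\le C\{(l-k)/L\}^2.$$
The linear interpolant in the variable $\tau$ starts at zero, and its increments have fourth moments at most $C|\tau-\tau'|^2$. It is therefore tight by Kolmogorov's criterion [5, Theorem 12.3].

For $v_k\le\psi\le v_{k+1}$, apply Theorem 4.1 at $\theta=(0,c_{v_k},\psi)$, with $h_i$ and $s$ as in the proof of Theorem 3.5. This point lies in $\Theta$ for large $n$, since $1/L\le1-\tau_{v_k}\le c_{v_k}^{-2}E\varepsilon_i^4$. The conditional means vanish and $V\le\operatorname{tr}\Sigma_n/L$. Hence $\mathbb K_n$ is uniformly within $O_P(n^{-1/8}\log n)$ of its interpolant. ∎

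**Remark C.1.** One may instead keep all observations tied at the cut-off. Lemma B.3 covers such sets, and by Theorem 4.1(b) the upper bound in (C.3) increases by only $O_P(T^2n^{-1}\log n)$. Theorems 3.1–3.3 and 3.5 are therefore unchanged. The inequality $\hat d^{(m)}\le\hat z^{(m)}$ uses that $S^{(m)}$ has exactly $m$ elements, as it does in JN.
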